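\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tD}{\widetilde{\mathfrak{D}}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\hK}{\widehat{K}_0}
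\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bsq}{\overline{\boldsymbol{s}}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Yq}{\overline{\mathcal{Y}}}
\newcommand{\LD}{\mathsf{L}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The Direct Problem over Finitely Generated Fields]{On the Direct Problem in Differential Galois Theory over Finitely Generated Differential Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group of rank $l$ over an algebraically closed field $C$ of characteristic zero. Robertz and Seiss compute the differential Galois group of the specialized normal form $A_G(\bsq)$ when $G$ has type $A_l$, $B_l$, $C_l$ or $\mathrm{G}_2$ and $\bsq\in C(z)^l$ is sufficiently nondegenerate. We let $\bsq$ lie in a finitely generated differential field $K$, which may have infinite transcendence degree.

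We attach to $K$ a computable integer $\kappa(K)$ and reduce the direct problem for any linear system over $K$ to a single instance over a field of transcendence degree $\kappa(K)$. For $\kappa(K)=1$ we obtain a complete algorithm. This covers $C(z)\langle t_1,\dots,t_r\rangle$, its finite extensions and all intermediate fields of the general extension of $G$. Over these fields we compute, for every Lie type and every $\bsq$, the Galois group, a minimal parabolic subgroup containing it, a Levi decomposition and the specialized Bruhat parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Differential Galois Theory}
Let $K$ be an ordinary differential field of characteristic zero whose field of constants $C$ is algebraically closed. A matrix $A\in\gl_n(K)$ defines the system $\partial(y)=Ay$. It also defines a derivation on
\[
K[\GL_n]=K[X,\det(X)^{-1}]
\]
by $\partial(X)=AX$. A maximal differential ideal $Q$ of this ring records the algebraic relations between the entries of one fundamental matrix. Its stabilizer $H\leq\GL_n(C)$ under the substitutions $X\mapsto Xg$ is the differential Galois group. To \emph{solve the direct problem} for $A$ will mean to compute generators of such an ideal $Q$. Equations for $H$ are then found with Gr\"obner bases.

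\subsection*{State of the Art of the Direct Problem}
Over $C(z)$, Kovacic \cite{Kovacic} treated equations of order two, and Compoint and Singer \cite{CS} treated completely reducible equations. Dreyfus and Weil \cite{DW} compute the Lie algebra of $H$ for reducible systems. Hrushovski \cite{Hru} solved the general case. His algorithm was reworked by Feng \cite{Feng}, and its degree bound was lowered by Amzallag, Minchenko and Pogudin \cite{AMP}. Singer \cite{Singer} finds Liouvillian solutions over certain Liouvillian base fields. Families with constant parameters are studied in \cite{Hru} and by Feng and Wibmer \cite{FW}.

Much less is known when the coefficients contain arbitrary functions, that is, differential indeterminates. The Galois groups of particular generic equations have been determined, for instance by Goldman \cite{Goldman}, Juan \cite{Juan} and Seiss \cite{Seiss1,Seiss2}. The inverse problem for connected groups is solved over all nonconstant finitely generated differential fields \cite[Theorem~A.1]{FLLN}. We know of no earlier algorithm for the direct problem over such a field of infinite transcendence degree, even over $C(z)\langle t\rangle$.

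\subsection*{General Extension Fields and Their Specializations}
For a classical group $G$ of rank $l$, Seiss constructed a normal form matrix $A_G(\bs)$ in $l$ differential indeterminates $\bs$. Its Picard-Vessiot field $\cE$ has Galois group $G$, and its fundamental matrix lies in the big Bruhat cell.

Robertz and Seiss \cite{RS} use this construction to solve the direct problem for specializations $A_G(\bsq)$ with $\bsq\in C(z)^l$. Along the way they find a standard parabolic subgroup containing $H$, and they extend $\bs\mapsto\bsq$ to the parameters of the Bruhat decomposition. Their algorithm is for the types $A_l$, $B_l$, $C_l$ and $\mathrm{G}_2$. It requires $\bsq$ to satisfy their Assumptions~1 and~2. Its step for the unipotent radical needs a block triangular shape, which they have for $\mathrm{SL}_{l+1}$ and $\mathrm{Sp}_{2l}$.

\subsection*{The Contribution of the Paper}
We remove these restrictions and enlarge the field in which $\bsq$ may lie. Let $K\neq C$ be finitely generated over $C$ as a differential field. In Section~\ref{sec:kappa} we define an integer $\kappa(K)\geq1$, which is computed by linear algebra. It equals the transcendence degree of $K$ over $C$ when that is finite. It does not change under finite extensions or under adjunction of differential indeterminates. In particular $\kappa(K)=1$ for
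\begin{itemize}
\item $C(z)\langle t_1,\dots,t_r\rangle$, for every $r\geq0$, and its finite extensions;
\item the general extension field $\cE$ of any semisimple group;
\item the field of the generic solution of an underdetermined system that satisfies the accessibility rank condition of control theory, such as $y'=(t'')^2$;
\item every finitely generated differential subfield, other than $C$, of one of these.
\end{itemize}
The algorithms below are uniform in $K$. Our conventions on effectivity are given in Section~\ref{sec:pres}.

\begin{theorem}\label{thm:main}
Let $K\neq C$ be a finitely generated differential field with field of constants $C$, and let $A\in\gl_n(K)$.
\begin{enumerate}
\item\label{main:a} One can compute a differential field $K^\sharp$, finitely generated and of transcendence degree $\kappa(K)$ over its algebraically closed field of constants, and a matrix $A^\sharp\in\gl_n(K^\sharp)$ with the following property. From any solution of the direct problem for $A^\sharp$ one can compute a solution of the direct problem for $A$.
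\item\label{main:b} If $\kappa(K)=1$, then the direct problem for $A$ is solved by an algorithm.
\item\label{main:c} For every value of $\kappa(K)$, the direct problem for $A$ is solved by an algorithm if $A\in\fg(K)$ for the Lie algebra $\fg$ of a given closed subgroup of $\GL_n$ and the curvature algebra of $A$ (Definition~\ref{def:curv}) is its own normalizer in $\fg$.
\end{enumerate}
\end{theorem}

For normal forms we obtain the following extension of the main result of \cite{RS}. Here $P_J=L_J\ltimes R_u(P_J)$ is the standard Levi decomposition of a standard parabolic subgroup. The remaining notation is recalled in Part~\ref{part:III}.

\begin{theorem}\label{thm:normal}
Let $G\leq\GL_n$ be a connected semisimple group of rank $l$ and of any type. Let $\kappa(K)=1$, and let $\bsq\in K^l$ be arbitrary. One can compute a subset $J\subseteq\{1,\dots,l\}$, a maximal differential ideal $Q$ for $A_G(\bsq)$ and equations for its Galois group $H$, such that the residue class $\Yq$ of $X$ lies in $G$ and the following statements hold.
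\begin{enumerate}
\item\label{normal:a} The group $P_J$ is minimal among the parabolic subgroups containing $H$, and
\[
H=(H\cap L_J)\ltimes(H\cap R_u(P_J))
\]
is a Levi decomposition of $H$.
\item\label{normal:b} The matrix $\Yq$ lies in the big Bruhat cell, and $\bs\mapsto\bsq$ extends to a differential homomorphism $\sigma_{\rm PV}$ which sends the generic Bruhat parameters to those of $\Yq$. The parameter $\overline v_i$ lies in $K$ whenever $-\overline w(\alpha_i)\notin\{\alpha_j\mid j\in J\}$.
\end{enumerate}
\end{theorem}

Hrushovski's algorithm is a subroutine of ours. For $K=C(z)$ the group $H$ was therefore already computable, and Theorem~\ref{thm:normal} adds only the unconditional form of the further output of \cite{RS}. Theorem~\ref{thm:main} is the part that goes beyond Hrushovski's theorem.

\subsection*{The Reduction}
We regard $K$ as the field of a control system on an algebraic variety. The differential ideals for $A$ then correspond to the subvarieties tangent to finitely many vector fields, and hence to all their brackets. We combine a basis of these brackets, with generic constant coefficients, into one vector field. Its trajectory through a generic point solves the system $A^\sharp$. After the coefficients are eliminated, the algebraic relations of this one trajectory yield a maximal differential ideal for $A$.

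Several ingredients are classical. The bracket condition is that of Sussmann and Jurdjevic \cite{SJ}. Its description by differential forms follows Aranda-Bricaire, Moog and Pomet \cite{ABMP}. The curvature algebra is an algebraic counterpart of the holonomy algebra of Ambrose and Singer \cite{AS}. Expansion at a generic point is the Taylor morphism used by Umemura \cite{Umemura}, and Zariski closures of generic leaves are studied by Bonnet \cite{Bonnet}. For flat connections, our construction is the familiar restriction to a generic line.

\subsection*{The Structure of the Paper and Conclusions}
Part~\ref{part:I} introduces presentations of differential fields and the number $\kappa$. Part~\ref{part:II} proves Theorem~\ref{thm:main}, and Part~\ref{part:III} proves Theorem~\ref{thm:normal}. A table of notation follows at the end.

One would like an algorithm for every finitely generated differential field. We do not obtain this. Theorem~\ref{thm:main} shows that, for each $d$, the problem for all fields with $\kappa\leq d$ is equivalent to the problem for all fields of transcendence degree at most $d$. Differential indeterminates are thus no obstacle, and what remains is the case of finite transcendence degree at least two. For $K=C(x,y)$ and $n=1$ that case contains the search for algebraic integrating factors of plane vector fields \cite{PS}. The neighbouring problem of rational first integrals was solved only recently \cite{Poincare}. We make no claims about complexity.

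\part{Finitely Generated Differential Fields}\label{part:I}

\section{Presentations and Descent}\label{sec:pres}

Throughout, $C$ is the algebraic closure of an explicitly given finitely generated extension of $\mathbb Q$. This is no real restriction, since an input involves only finitely many constants. All auxiliary fields of constants will be of the same kind. We freely use Gr\"obner bases, primary decomposition, contraction of ideals along finitely generated field extensions \cite{GTZ}, and quantifier elimination over algebraically closed fields.

For an invertible matrix $Y$ over an extension of a field $K$, let $\Rel_K(Y)$ be the ideal of all $f\in K[\GL_n]$ with $f(Y)=0$. If $K$ is a differential field with constants $C$, the following facts are standard \cite[Sections~1.3 and~1.4]{vdPS}.
\begin{itemize}
\item The maximal differential ideals of $K[\GL_n]$ are prime, their quotients have constants $C$, and $\GL_n(C)$ permutes them transitively.
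\item If $Y$ is a fundamental matrix in an extension field with constants $C$, then $\Rel_K(Y)$ is a maximal differential ideal. Its zero set over $K(Y)$ is the coset $YH$.
\end{itemize}

\begin{theorem}[{\cite{Hru}; \cite[Algorithm~4.1 and Proposition~3.6]{Feng}}]\label{thm:hru}
There is an algorithm which, given $A\in\gl_n(C(z))$, computes generators of a maximal differential ideal of $C(z)[\GL_n]$.
\end{theorem}

\begin{definition}
A \emph{presentation} of a differential field $K$ consists of a finitely generated field $K_0/C$ and derivations $D_0,\dots,D_r\in\Der_C(K_0)$ such that
\[
K=K_0\big(w_i^{(j)}\mid 1\leq i\leq r,\ j\geq0\big),
\]
where the $w_i^{(j)}=\partial^j(w_i)$ are algebraically independent over $K_0$, and
\[
\partial(a)=D_0(a)+\sum_{i=1}^r w_iD_i(a)\qquad\text{for } a\in K_0 .
\]
We write $K_\nu=K_0(w_i^{(j)}\mid j<\nu)$.
\end{definition}

\begin{lemma}\label{lem:pres}
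Every finitely generated differential field $K/C$ has a presentation. One can enlarge $K_0$ so that it contains any given finite subset of $K$.
\end{lemma}

\begin{proof}
Let $E_j$ be generated over $C$ by the derivatives of order at most $j$ of a finite generating set. Let $u_1,\dots,u_r$ be a transcendence basis of $E_j/E_{j-1}$. Differentiating minimal polynomials over $E_{j-1}(u_1,\dots,u_r)$ gives
\[
\partial(E_j)\subseteq E_j+\sum_i E_j\,\partial(u_i).
\]
Hence $E_{j+1}=E_j(\partial u_1,\dots,\partial u_r)$, and the numbers $\trdeg(E_j/E_{j-1})$ decrease weakly. Choose $j$ from which on they are constant, and put $K_0=E_j$ and $w_i=\partial(u_i)$. Then $E_{j+\nu}=K_\nu$ has transcendence degree $\nu r$ over $K_0$. The coefficients of $1,w_1,\dots,w_r$ in $\partial|_{K_0}$ are the required derivations.

For the second claim, extend the $D_i$ to $K_1$ by $D_i(w_j)=0$. Then $K_1$, with the derivations $D_0+\sum w_iD_i$ and $\partial/\partial w_1,\dots,\partial/\partial w_r$, is again a presentation. Iterate this step.
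\end{proof}

Our algorithms take a presentation as input. If $K$ is given by a characteristic set for an orderly ranking, then the proof applies with any $j$ larger than the orders of its elements.

\begin{lemma}\label{lem:descent}
Let $V_0$ be a finite dimensional $K_0$-vector space with additive maps $\nabla_0,\dots,\nabla_r$ such that $\nabla_i(av)=D_i(a)v+a\nabla_i(v)$. On $V=K\otimes_{K_0}V_0$ define
\[
\nabla(av)=\partial(a)v+a\Big(\nabla_0v+\sum_i w_i\nabla_iv\Big),\qquad a\in K,\ v\in V_0 .
\]
The $\nabla$-stable subspaces of $V$ are precisely the spaces $K\otimes W_0$, where $W_0\subseteq V_0$ is stable under all $\nabla_i$.
\end{lemma}

\begin{proof}
The spaces $K\otimes W_0$ are clearly stable. Conversely, let $W$ be $\nabla$-stable, and take its reduced echelon basis with respect to a basis of $V_0$. Let $\nu$ be minimal such that all coordinates lie in $K_\nu$. If $\nu\geq1$, then each basis vector $v$ satisfies
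\[
\nabla v=v^*+\sum_i w_i^{(\nu)}\,\frac{\partial v}{\partial w_i^{(\nu-1)}}\qquad\text{with } v^*\in K_\nu\otimes V_0 .
\]
The space $W$ is defined over $K_\nu$, and $1,w_1^{(\nu)},\dots,w_r^{(\nu)}$ are linearly independent over $K_\nu$. Hence each vector $\partial v/\partial w_i^{(\nu-1)}$ lies in $W$. Its pivot coordinates vanish, so it is zero. This contradicts the minimality of $\nu$.

Thus $W=K\otimes W_0$. For $v\in W_0$, comparing the coefficients of $1,w_1,\dots,w_r$ in $\nabla v\in W$ gives $\nabla_iv\in W_0$ for all $i$.
\end{proof}

We also need a standard fact on constants, for several derivations.

\begin{lemma}\label{lem:simple}
Let $R$ be a $C$-algebra with a set of $C$-derivations. Suppose that their common constants are $C$ and that $0$ and $R$ are the only stable ideals. Then, for every field $C'\supseteq C$, the only stable ideals of $C'\otimes_CR$ are $0$ and the whole ring.
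\end{lemma}

\begin{proof}
In a nonzero stable ideal choose an element $f=\sum c_i\otimes r_i\neq0$ with the $c_i$ linearly independent over $C$ and as few terms as possible. For these $c_i$, the possible first coefficients $r_1$, together with $0$, form a nonzero stable ideal of $R$. We may therefore assume $r_1=1$. The derivatives of $f$ have fewer terms, so they vanish. Hence all $r_i$ lie in $C$, and $f$ is a unit.
\end{proof}

\section{The Number $\kappa$}\label{sec:kappa}

Let $\LD_\partial(a\,db)=\partial(a)\,db+a\,d(\partial b)$ be the Lie derivative on the K\"ahler differentials $\Omega_{K/C}$.

\begin{definition}
Let $\mathcal T(K)$ be the sum of all finite dimensional $K$-subspaces of $\Omega_{K/C}$ which are stable under $\LD_\partial$ and annihilate the derivation $\partial$. We put
\[
\kappa(K)=1+\dim_K\mathcal T(K).
\]
\end{definition}

Given a presentation, let $\fD\subseteq\Der_C(K_0)$ be the $K_0$-span of $D_0,\dots,D_r$ and their iterated brackets. It is closed under brackets. To compute it, one adjoins brackets of basis vectors until the dimension stops growing. We put
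\[
m=\trdeg_C(K_0),\qquad \rho=\dim_{K_0}\fD .
\]
The equality $\rho=m$ is the accessibility rank condition.

\begin{proposition}\label{prop:kappa}
We have $\mathcal T(K)=K\otimes\fD^\perp$, where $\fD^\perp\subseteq\Omega_{K_0/C}$ is the annihilator of $\fD$. In particular $\kappa(K)=m-\rho+1$.
\end{proposition}

\begin{proof}
The space $\Omega_{K/C}$ is the direct sum of $K\otimes\Omega_{K_0/C}$ and the lines $K\,dw_i^{(j)}$. For $\omega\in\Omega_{K_0/C}$ we have
\begin{equation}\label{eq:lie}
\LD_\partial\omega=\LD_{D_0}\omega+\sum_iw_i\LD_{D_i}\omega+\sum_i\omega(D_i)\,dw_i .
\end{equation}
Since $\fD$ is closed under brackets, $\fD^\perp$ is stable under all $\LD_{D_i}$. So \eqref{eq:lie} gives $K\otimes\fD^\perp\subseteq\mathcal T(K)$.

Conversely, let $W$ be finite dimensional and stable, and suppose that it annihilates $\partial$. If some $dw_i^{(j)}$ occurs in an element $\omega\in W$, take $j$ maximal over all of $W$. Then $dw_i^{(j+1)}$ occurs in $\LD_\partial\omega$, which is impossible. Thus $W\subseteq K\otimes\Omega_{K_0/C}$.

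By \eqref{eq:lie}, $W$ now annihilates $D_1,\dots,D_r$, and therefore also $D_0$. Moreover, $W$ is stable under the operator $\nabla$ of Lemma~\ref{lem:descent} for $\nabla_i=\LD_{D_i}$. Hence $W=K\otimes W_0$ with $W_0$ stable under all $\LD_{D_i}$. The identity
\[
\omega([D_i,D])=D_i(\omega(D))-(\LD_{D_i}\omega)(D)
\]
shows that $W_0$ annihilates all iterated brackets.
\end{proof}

\begin{corollary}\label{cor:kappa}
Let $K'\subseteq K$ be finitely generated differential fields over $C$ with nonzero derivations.
\begin{enumerate}
\item If $\trdeg_C(K)$ is finite, then it equals $\kappa(K)$.
\item We have $\kappa(K')\leq\kappa(K)$. Equality holds if $K/K'$ is finite or is generated by differential indeterminates.
\item If $\kappa(K)=1$, then the constants of $K$ are $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $K_0=K$ and $r=0$, so that $\rho=1$.

(b) The natural map $K\otimes\Omega_{K'/C}\to\Omega_{K/C}$ is injective and sends $K\otimes\mathcal T(K')$ into $\mathcal T(K)$. A new differential indeterminate is a new $w_i$ with $D_i=0$, which changes neither $m$ nor $\rho$. If $K=K'(\eta)$ is finite, let $K_0'$ contain the coefficients of the minimal polynomial of $\eta$, and put $K_0=K_0'(\eta)$. The $D_i$ extend uniquely to $K_0$, and again $m$ and $\rho$ are unchanged.

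(c) For a constant $a$ we have $da\in\mathcal T(K)=0$. So $a$ is algebraic over $C$.
\end{proof}

\begin{example}
Let $K=C(z)\langle t\rangle(y)$ with $y$ transcendental and $y'=(t'')^2$. A presentation is given by $K_0=C(z,t,t',t'',y)$, $w_1=t'''$ and
\[
D_0=\partial_z+t'\partial_t+t''\partial_{t'}+(t'')^2\partial_y,\qquad D_1=\partial_{t''} .
\]
The bracket $D=[D_1,D_0]=\partial_{t'}+2t''\partial_y$ satisfies $[D_1,D]=2\partial_y$ and $[D,D_0]=\partial_t$. Hence $\rho=m=5$ and $\kappa(K)=1$. In contrast, $\kappa(C(z,e^z)\langle t\rangle)=2$.
\end{example}

\part{Computing the Galois Group}\label{part:II}

In this part $K\neq C$ has constants $C$, and $A\in\gl_n(K)$. We fix a presentation such that $K_0\neq C$ and $K_0$ contains the entries of $A$. The common constants of $D_0,\dots,D_r$ in $K_0$ are then $C$, and so $\rho\geq1$.

\section{The Curvature Algebra}\label{sec:curv}

A pair $(D,B)\in\Der_C(K_0)\oplus\gl_n(K_0)$ defines the derivation of $K_0[\GL_n]$ which extends $D$ and sends $X$ to $BX$. The commutator of two such derivations is
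\begin{equation}\label{eq:bracket}
[(D,B),(D',B')]=\big([D,D'],\ D(B')-D'(B)-[B,B']\big).
\end{equation}

\begin{definition}\label{def:curv}
Let $\tD$ be the $K_0$-span of $(D_0,A),(D_1,0),\dots,(D_r,0)$ and their iterated brackets. The \emph{curvature algebra} of $A$ is
\[
\fn=\{N\in\gl_n(K_0)\mid(0,N)\in\tD\}.
\]
An ideal of $K_0[\GL_n]$ is called \emph{stable} if it is stable under $\tD$.
\end{definition}

The space $\tD$ is computed in the same way as $\fD$, and it projects onto $\fD$. Choose elements $x_1,\dots,x_\rho$ of a transcendence basis of $K_0/C$ such that $D\mapsto(Dx_1,\dots,Dx_\rho)$ is a bijection from $\fD$ to $K_0^\rho$. Then $\tD$ has a basis
\begin{equation}\label{eq:frame}
(\xi_1,A_1),\dots,(\xi_\rho,A_\rho),\quad(0,N_1),\dots,(0,N_s)\qquad\text{with } \xi_i(x_j)=\delta_{ij}.
\end{equation}

We filter $K_0[\GL_n]$ by the degree in the entries of $X$ and in $y=\det(X)^{-1}$. The filtration is preserved by $\tD$ and by the substitutions $X\mapsto Xg$. The \emph{Hilbert function} of an ideal assigns to $d$ the dimension of the image of the $d$-th filtration step in the quotient. It is unchanged by these substitutions and by extension of the coefficient field.

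\begin{proposition}\label{prop:ideals}
The map $Q_0\mapsto KQ_0$ is an inclusion preserving bijection from the stable ideals of $K_0[\GL_n]$ to the differential ideals of $K[\GL_n]$. All maximal stable ideals have the same Hilbert function, and every stable ideal with this Hilbert function is maximal.
\end{proposition}

\begin{proof}
On $K_0[\GL_n]$ we have $\partial=(D_0,A)+\sum w_i(D_i,0)$. The first claim follows by applying Lemma~\ref{lem:descent} to each step of the filtration. Consequently $\GL_n(C)$ permutes the maximal stable ideals transitively, so they have the same Hilbert function. A stable ideal with this Hilbert function is proper and therefore lies in a maximal one. The two agree in every step of the filtration.
\end{proof}

The next proposition proves Theorem~\ref{thm:main}~\ref{main:c}.

\begin{proposition}\label{prop:curv}
Let $G\leq\GL_n$ be a closed subgroup with Lie algebra $\fg$, and let $A\in\fg(K_0)$. Let $E$ be a Picard-Vessiot field, let $Y\in G(E)$ be a fundamental matrix, and let $H\leq G$ be the corresponding Galois group.
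\begin{enumerate}
\item We have $Y^{-1}(E\otimes\fn)Y=E\otimes\fn_C$ for an $H$-stable subspace $\fn_C\subseteq\Lie(H)$.
\item If $\fn$ is its own normalizer in $\fg(K_0)$, then $\Lie(H)=\fn_C$, and one can compute a maximal stable ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal $I_G$ of $G$ generates a stable ideal, so a fundamental matrix in $G(E)$ exists. Also $\fn\subseteq\fg(K_0)$ by \eqref{eq:bracket}.

(a) By \eqref{eq:bracket},
\begin{equation}\label{eq:nstable}
D(N)-[B,N]\in\fn\qquad\text{for } (D,B)\in\tD,\ N\in\fn .
\end{equation}
Hence $Y^{-1}(E\otimes\fn)Y$ is stable under $\partial$, and its reduced echelon basis is constant. The span $\fn_C$ of this basis is $H$-stable because $\fn$ is defined over $K$. By Proposition~\ref{prop:ideals}, the vector field $X\mapsto NX$ is tangent to $YH$ for every $N\in\fn$. This means that $Y^{-1}NY\in E\otimes\Lie(H)$.

(b) By (a), $\Lie(H)$ lies between $\fn_C$ and its normalizer in $\fg$, and these coincide. For a subspace $\fn'\subseteq\fg(C)$ of dimension $\dim\fn$, consider the ideal generated by $I_G$ and the functions $\lambda(XN'X^{-1})$. Here $N'\in\fn'$, and $\lambda$ runs through the linear forms on $\gl_n(K_0)$ that vanish on $\fn$. This ideal is stable by \eqref{eq:nstable}. It is proper for $\fn'=\fn_C$, so a search finds an $\fn'$ for which it is proper.

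Over the algebraic closure of $K_0$, its zero set is then a coset of the normalizer of $\fn'$ in $G$. It therefore has pure dimension $\dim\fn=\dim H$. Any minimal prime of the ideal is stable. It lies in a maximal stable ideal, which is a prime of the same dimension, and so the two are equal.
\end{proof}

\section{The Auxiliary Equation}\label{sec:aux}

Let $a\mapsto\hat a$ be a $C$-isomorphism from $K_0$ onto a second copy $\hK$. Since $C$ is algebraically closed,
\[
S=\hK\otimes_CK_0
\]
is an integral domain. We denote its field of fractions by $M$. The elements of $\tD$ act on $S[\GL_n]$ and $M[\GL_n]$, with $\hK$ treated as constants.

Take new indeterminates $\be=(e_1,\dots,e_s)$, and define in $M(\be)$
\[
\tau=x_1-\hat x_1,\qquad c_i=\frac{x_i-\hat x_i}{\tau}\quad(1\leq i\leq\rho),\qquad k=\hK(c_2,\dots,c_\rho,\be).
\]
Note that $c_1=1$. We equip $M(\be)$ with the derivation $\delta=\sum c_i\xi_i$, where $\delta(e_j)=0$. Then $\delta(\tau)=1$ and $\delta(k)=0$. Moreover
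\[
\trdeg_k M(\be)=m-\rho+1=\kappa(K).
\]
The \emph{auxiliary matrix} is
\[
A^\sharp=\sum_{i=1}^\rho c_iA_i+\sum_{j=1}^se_jN_j\ \in\ \gl_n(M(\be)).
\]

\begin{proposition}\label{prop:taylor}\leavevmode
\begin{enumerate}
\item\label{taylor:a} There is a computable differential $k$-embedding $M(\be)\to k((\tau))$ which fixes $\tau$ and maps $K_0$ into $k[[\tau]]$.
\item\label{taylor:b} Let $\Phi\in\GL_n(k[[\tau]])$ be the solution of $\Phi'=A^\sharp\Phi$ with $\Phi(0)=1$. Then $\Rel_M(\Phi)$ is stable under $\tD$. It has the same Hilbert function as the maximal stable ideals of $K_0[\GL_n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z_1,\dots,Z_{\rho+s}$ for the basis \eqref{eq:frame}. Let $\gamma=(\gamma_2,\dots,\gamma_{\rho+s})$ be constant indeterminates, and put $\gamma_1=1$ and $\Delta=\sum\gamma_aZ_a$. Let
\[
\ev\colon S[\GL_n]\to\hK
\]
be the $\hK$-algebra homomorphism with $a\mapsto\hat a$ for $a\in K_0$ and $X\mapsto1$. We extend it linearly in $\gamma$. With a formal variable $T$, the formula
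\[
\Theta(f)=\sum_{\nu\geq0}\ev(\Delta^\nu f)\,\frac{T^\nu}{\nu!}
\]
defines a ring homomorphism $\Theta\colon S[\GL_n][\gamma]\to\hK[\gamma][[T]]$. It satisfies $\Theta\circ\Delta=\frac{d}{dT}\circ\Theta$. Let $\fJ$ be the kernel of $\Theta$ on $S[\GL_n]$. We claim that
\begin{equation}\label{eq:words}
\fJ=\{f\mid\ev(Z_{a_1}\cdots Z_{a_\nu}f)=0\text{ for all }\nu\geq0\text{ and all }a_1,\dots,a_\nu\}.
\end{equation}

The inclusion $\supseteq$ is clear. For the converse let $f\in\fJ$, and argue by induction on $\nu$. The brackets $[Z_a,Z_b]$ are $K_0$-linear combinations of the $Z_c$. Hence two words of length $\nu$ which differ by a permutation differ, as operators, by a $K_0$-linear combination of shorter words. By induction they give the same value in \eqref{eq:words}. The sum of this value over all distinct permutations of the word is a coefficient of the polynomial $\ev(\Delta^\nu f)\in\hK[\gamma]$, which is zero. So the value is zero, and \eqref{eq:words} is proved. It follows that $\fJ$ is the largest stable ideal contained in $\ker(\ev)$.

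\ref{taylor:a} The ideal $\fJ\cap S$ is proper and stable, so it is zero by Lemma~\ref{lem:simple}. Thus $\Theta$ embeds $M$ into $\hK(\gamma_2,\dots,\gamma_\rho)((T))$. The elements $\gamma_{\rho+1},\dots,\gamma_{\rho+s}$ are algebraically independent over that field. We can therefore extend the embedding to $M(\be)$ by $e_j\mapsto\gamma_{\rho+j}$.

Since $\Delta(x_i)=\gamma_i$, we have $\Theta(x_i-\hat x_i)=\gamma_iT$. So the embedding sends $\tau$ to $T$ and $c_i$ to $\gamma_i$, and it identifies $k$ with $\hK(\gamma)$. It is differential, because
\[
\Theta(\delta b)=\sum_{i=1}^\rho\gamma_i\Theta(\xi_ib)=\Theta(\Delta b)=\frac{d}{dT}\Theta(b)\qquad\text{for } b\in S .
\]
The coefficients of $\Theta(b)$ are given by an explicit formula, and $\Theta(b)\neq0$ for $b\neq0$. Hence the expansions of quotients are computable as well.

\ref{taylor:b} The matrix $\Theta(X)$ solves the initial value problem for $\Phi$, so $\Theta(f)=f(\Phi)$ for $f\in S[\GL_n]$. Clearing denominators gives $\Rel_M(\Phi)=M\fJ$, which is stable.

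Let $Q_0$ be a maximal stable ideal of $K_0[\GL_n]$. By Proposition~\ref{prop:ideals} its quotient ring embeds in a Picard-Vessiot ring over $K$, so its common constants are $C$. Let $C_1$ be an algebraic closure of $\hK$. By Lemma~\ref{lem:simple}, the ideal $C_1\otimes_CQ_0$ is a maximal stable ideal of
\[
C_1\otimes_CK_0[\GL_n]=C_1\otimes_{\hK}S[\GL_n].
\]
Choose a zero $g\in\GL_n(C_1)$ of the copy $\widehat Q_0\subseteq\hK[\GL_n]$, and put
\[
Q_1=\{f(Xg)\mid f\in C_1\otimes_CQ_0\}.
\]
This is again a maximal stable ideal. It lies in the kernel of the $C_1$-linear extension of $\ev$, since $\ev(f(Xg))=\hat f(g)=0$ for $f\in Q_0$.

The conditions in \eqref{eq:words} are $\hK$-linear, so the same conditions describe $C_1\otimes_{\hK}\fJ$. Hence this proper stable ideal contains $Q_1$, and it is equal to $Q_1$. After an extension of the coefficient field, $\Rel_M(\Phi)$ thus arises from $Q_0$ by the substitution $X\mapsto Xg$. In particular the two ideals have the same Hilbert function.
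\end{proof}

We now define
\[
K^\sharp=\overline k\cdot M(\be)\ \subseteq\ \overline k((\tau)).
\]
Its field of constants is $\overline k$, and its transcendence degree over $\overline k$ is $\kappa(K)$. It is explicitly given, since $M(\be)/k$ is regular by Proposition~\ref{prop:taylor}~\ref{taylor:a} and so $K^\sharp=\overline k\otimes_kM(\be)$.

\section{Computing the Differential Galois Group}\label{sec:algo}

A solution of the direct problem describes the relations of some fundamental matrix. We first show how to pass to a prescribed one.

\begin{lemma}\label{lem:normalize}
Let $K'\subseteq\overline k((\tau))$ be a differential subfield which is finitely generated over $\overline k$ and has computable expansions. Let $A'$ be a square matrix over $K'\cap\overline k[[\tau]]$, and let $\Psi$ be its fundamental matrix with $\Psi(0)=1$. From any maximal differential ideal $Q'$ for $A'$ one can compute $\Rel_{K'}(\Psi)$.
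\end{lemma}

\begin{proof}
Compute the stabilizer $H'$ of $Q'$. Let $V$ be the set of invertible matrices $g$ over $\overline k$ such that $f(\Psi g)=0$ for all $f\in Q'$. By the facts recalled in Section~\ref{sec:pres}, $V$ is a single coset $g_0H'$, and $Q'=\Rel_{K'}(\Psi g_0)$.

For generators $f$ of $Q'$, the coefficients of the Laurent series $f(\Psi g)$ are computable regular functions of $g$. Let $V_\nu\supseteq V$ be the common zero set of the coefficients of order at most $\nu$. By Noetherianity, $V_\nu=V$ for large $\nu$. This equality holds if and only if $V_\nu^{-1}V_\nu\subseteq H'$, which can be decided. So we can find an element $g_0\in V$. Then $\Rel_{K'}(\Psi)=\{f(Xg_0)\mid f\in Q'\}$.
\end{proof}

\begin{lemma}\label{lem:curve}
If $\kappa(K)=1$, then one can compute $\Rel_{K^\sharp}(\Phi)$.
\end{lemma}

\begin{proof}
Here $\rho=m$, so $K_0=C(x_1,\dots,x_m)(\eta)$ with $\eta$ algebraic of some degree $d$. From $x_i=\hat x_i+c_i\tau$ we get $K^\sharp=\overline k(\tau)(\eta)$.

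The series $\eta^a$ and $\eta^a\Phi_{ij}$, for $0\leq a<d$, form a solution vector $\psi$ of a computable linear system whose coefficients lie in $C(x_1,\dots,x_m)[c_2,\dots,c_m,\be]$. By Proposition~\ref{prop:taylor}~\ref{taylor:a} these coefficients lie in $k(\tau)\cap k[[\tau]]$. Let $\Psi$ be the fundamental matrix of this system with $\Psi(0)=1$. Theorem~\ref{thm:hru}, applied over $\overline k(\tau)$, and Lemma~\ref{lem:normalize} give $\Rel_{\overline k(\tau)}(\Psi)$.

Since $\psi=\Psi\,\psi(0)$, elimination yields the ideal of relations over $\overline k(\tau)$ between $\eta$ and the $\Phi_{ij}$. Substituting $\eta\in K^\sharp$ for the corresponding variable gives generators of $\Rel_{K^\sharp}(\Phi)$.
\end{proof}

In Algorithm~\ref{alg:main} we identify the ideals of $M[\GL_n]$ with the ideals of $M[X,y]$ that contain $y\det(X)-1$. A pair $(D,B)$ acts on $y$ by $y\mapsto-\operatorname{tr}(B)y$.

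\begin{algorithm}
\DontPrintSemicolon
\KwInput{A presentation of $K$ with $K_0\neq C$ and a matrix $A\in\gl_n(K_0)$. If $\kappa(K)\geq2$, also a solution of the direct problem for $A^\sharp$.}
\KwOutput{A maximal differential ideal $Q$ for $A$ and equations for its Galois group $H$.}
Compute the basis \eqref{eq:frame}, and form $K^\sharp$ and $A^\sharp$.\\
Compute $\Rel_{K^\sharp}(\Phi)$, by Lemma~\ref{lem:curve} if $\kappa(K)=1$ and by Lemma~\ref{lem:normalize} otherwise.\\
Contract this ideal to $M[X,y]$. Compute the reduced Gr\"obner basis $\mathcal G$ of the result for a degree compatible monomial order.\\
Write the coefficients of $\mathcal G$ as fractions of elements of $\widehat R\otimes_CK_0$, where $\widehat R\subseteq\hK$ is a finitely generated $C$-algebra. Choose a $C$-algebra homomorphism $p\colon\widehat R\to C$ such that $p\otimes1$ kills no denominator.\\
Apply $p\otimes1$ to the coefficients of $\mathcal G$. Let $Q$ be the ideal of $K[\GL_n]$ generated by the resulting polynomials.\\
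\Return{generators of $Q$ and equations for its stabilizer $H$}
\caption{Compute the Picard-Vessiot Ideal\label{alg:main}}
\end{algorithm}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:main} terminates and is correct.
\end{proposition}

\begin{proof}
Steps~1 and~2 are effective by the preceding results. The generators found in step~2 are defined over a finitely generated extension of $M$, so the contraction in step~3 is computable. Its result is $\Rel_M(\Phi)$. For step~4, write each denominator as $\sum\hat b_i\otimes a_i$, with the $a_i$ linearly independent over $C$ and $\hat b_1\neq0$. It suffices to arrange $p(\hat b_1)\neq0$ for every denominator, which is possible by the Nullstellensatz.

Let $\mathcal O$ be the localization of $\widehat R\otimes_CK_0$ at the kernel of $p\otimes1$. It is stable under $\fD$, and the induced map $\mathcal O\to K_0$ commutes with $\fD$. The elements of $\mathcal G$ are monic and lie in $\mathcal O[X,y]$, so division by $\mathcal G$ stays inside $\mathcal O[X,y]$.

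The $S$-polynomials of $\mathcal G$ and the polynomial $y\det(X)-1$ reduce to zero modulo $\mathcal G$. By Proposition~\ref{prop:taylor}~\ref{taylor:b}, so do the images of $\mathcal G$ under the basis \eqref{eq:frame}. All these reductions specialize to $K_0$. The specialized polynomials therefore form a Gr\"obner basis, with the same leading monomials as $\mathcal G$, of a stable ideal $Q_0$ of $K_0[\GL_n]$.

Hence $Q_0$ has the same Hilbert function as $\Rel_M(\Phi)$. By Propositions~\ref{prop:taylor}~\ref{taylor:b} and~\ref{prop:ideals}, $Q_0$ is a maximal stable ideal, and $Q=KQ_0$ is a maximal differential ideal.
\end{proof}

This proves parts \ref{main:a} and \ref{main:b} of Theorem~\ref{thm:main}. The following two examples show that neither $A^\sharp$ nor $\fn$ can be replaced by its naive invariant: the group of $A^\sharp$ may be smaller than $H$, and $\fn$ may vanish while $H$ is infinite.

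\begin{example}
Let $K=C\langle t\rangle$ and $A=tE_{12}\in\gl_2(K)$, with $K_0=C(t)$, $D_0=0$ and $D_1=\partial_t$. The basis \eqref{eq:frame} is $(\partial_t,0)$, $(0,E_{12})$. Hence $A^\sharp=e_1E_{12}$ and $\Phi=1+e_1\tau E_{12}$, so the Galois group of $A^\sharp$ is trivial. But $e_1\tau$ is transcendental over $M=C(\hat t,t)$, and step~3 gives $H=\mathbb G_a$.
\end{example}

\begin{example}
Let $K=C\langle t\rangle$ and $A=\alpha t'/t$ with $\alpha\in C$, and take $K_0=C(t,t')$. The basis is $(\partial_t,\alpha/t)$, $(\partial_{t'},0)$, so $\fn=0$. We find $\Phi=(t/\hat t\,)^\alpha$. If $\alpha\notin\mathbb Q$, then $H=\mathbb G_m$. If $\alpha=a/b$ in lowest terms with $b>0$, then $\Rel_M(\Phi)$ is generated by $X^b-(t/\hat t\,)^a$. The choice $p(\hat t\,)=1$ gives $Q=(X^b-t^a)$.
\end{example}

\part{The Galois Group of a Specialized Normal Form}\label{part:III}

\section{The Normal Form and the General Extension}\label{sec:normalform}

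Let $G\leq\GL_n$ be connected and semisimple of rank $l$, with Lie algebra $\fg$. Fix a maximal torus, opposite Borel subgroups $B^\pm$ with unipotent radicals $U^\pm$, simple roots $\alpha_1,\dots,\alpha_l$ and root vectors $X_\alpha$. Put $A_0^+=\sum X_{\alpha_i}$.

By the theory of the principal $\mathfrak{sl}_2$ \cite{Kostant}, we have $[A_0^+,\fb^+]=\fu^+$. Moreover, $[A_0^+,\fu^-]$ has codimension $l$ in $\fb^-$ and contains the Cartan subalgebra. It therefore has a complement in $\fb^-$ spanned by root vectors $X_{-\gamma_1},\dots,X_{-\gamma_l}$. As in \cite{Seiss1,RS}, the \emph{normal form matrix} is
\[
A_G(\bs)=A_0^++\sum_{i=1}^ls_iX_{-\gamma_i}.
\]
The \emph{general extension field} $\cE$ is the function field of $G$ over $C(z)\langle\bs\rangle$. Its derivation is given by $\partial(\cY)=A_G(\bs)\cY$, where $\cY$ is the generic point of $G$.

\begin{proposition}\label{prop:general}
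We have $\kappa(\cE)=1$. Hence Theorem~\ref{thm:main}~\ref{main:b} applies to every finitely generated differential subfield $K\neq C$ of $\cE$.
\end{proposition}

\begin{proof}
Take $K_0=C(z)(G)$ and $w_i=s_i$. For $B\in\fg$ let $v_B$ be the vector field $\cY\mapsto B\cY$ on $G$. Then $D_0=\partial_z+v_{A_0^+}$ and $D_i=v_{X_{-\gamma_i}}$.

We have $\fg=[A_0^+,\fg]+\sum CX_{-\gamma_i}$, and $\ad(A_0^+)$ is nilpotent. So the vectors $\ad(A_0^+)^jX_{-\gamma_i}$ span $\fg$. Up to sign, their vector fields are iterated brackets of $D_0$ with the $D_i$. Thus $\fD$ contains all $v_B$, and then also $\partial_z$. This gives $\rho=m$. The second claim follows from Corollary~\ref{cor:kappa}.
\end{proof}

In particular $\cE$ has constants $C$. It is therefore a Picard-Vessiot extension of $C(z)\langle\bs\rangle$ with group $G$, as Seiss \cite{Seiss1} proved for the classical groups. The fixed fields $\cE^{P_J}$ and $\cE^{R_u(P_J)}$ studied in \cite{RS} are among the fields covered by Proposition~\ref{prop:general}.

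\section{The Parabolic Bound and the Bruhat Parameters}\label{sec:bruhat}

As in \cite{RS}, the standard parabolic subgroups $P_J$ are those containing $B^-$, and the $\alpha_j$ with $j\in J$ are the simple roots of $L_J$. Let $\overline w$ be the longest element of the Weyl group. The big cell is
\[
\cC=U^-n(\overline w)B^- .
\]
By the \emph{Bruhat parameters} of a point of $\cC$ we mean the coordinates of its factors. We write $v_i$ for the coordinate at the root $-\alpha_i$ of the factor in $U^-$. The ring $C\{\bs\}\otimes_CC[\cC]$ is the differential subring of $\cE$ generated by $\bs$ and the generic Bruhat parameters, with the torus parameters inverted.

The next lemma is well known in the theory of Miura opers; compare \cite{Frenkel}.

\begin{lemma}\label{lem:cell}
Let $E$ be a differential field containing $C$, and let $\bsq\in E^l$. Every $Y\in G(E)$ with $\partial(Y)=A_G(\bsq)Y$ lies in $\cC(E)$.
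\end{lemma}

\begin{proof}
Write $Y=u\,n(w)\,b$ with $u\in U^-(E)$ and $b\in B^-(E)$. Then
\[
\Ad(u^{-1})A_G(\bsq)=u^{-1}\partial(u)+\Ad(n(w))\big(\partial(b)b^{-1}\big)\ \in\ \fb^-+\Ad(n(w))\fb^- .
\]
The left hand side is congruent to $A_0^+$ modulo $\fb^-$. So every simple root is the image under $w$ of a negative root, which forces $w=\overline w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Algorithm~\ref{alg:main} gives a maximal differential ideal for $A_G(\bsq)$. Some translate of it contains $I_G$, and we find one by a search through the countable group $\GL_n(C)$. Then $\Yq$ lies in $G$, and $H\leq G$. Replacing $\Yq$ by $\Yq g$ with $g\in G(C)$ replaces $H$ by $g^{-1}Hg$.

\ref{normal:a} By quantifier elimination we decide, for each $J$, whether a conjugate of $H$ lies in $P_J$. Choose such a $J$ minimal, and conjugate $H$ into $P_J$. Let $\pi\colon P_J\to L_J$ be the projection. A smaller parabolic subgroup of $P_J$ is conjugate to some $P_{J'}$ with $J'\subsetneq J$. So $P_J$ is minimal among the parabolic subgroups containing $H$, and $\pi(H)$ lies in no proper parabolic subgroup of $L_J$.

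By the theorem of Borel and Tits \cite[Section~30.3]{Humphreys}, $\pi(H)$ is then reductive. Hence $R_u(H)\leq R_u(P_J)$. The group $H\cap R_u(P_J)$ is normal in $H$ and unipotent, hence connected, and so it equals $R_u(H)$.

By Mostow's theorem \cite{Mostow}, an element of $R_u(P_J)$ conjugates a Levi group of $H$ into $L_J$. After this conjugation we have $\pi(H)\subseteq H$. That inclusion is a first order condition on the conjugating element, so we can compute an element for which it holds. Then $H\cap L_J=\pi(H)$, which gives the stated Levi decomposition.

\ref{normal:b} Let $\overline\cE$ be the Picard-Vessiot field defined by $Q$. By Lemma~\ref{lem:cell}, $\Yq$ lies in $\cC(\overline\cE)$. So there is a ring homomorphism
\[
\sigma_{\rm PV}\colon C\{\bs\}\otimes_CC[\cC]\to\overline\cE,\qquad\bs^{(j)}\mapsto\bsq^{(j)},\quad\cY\mapsto\Yq .
\]
It commutes with $\partial$ on $C\{\bs\}\otimes_CC[G]$, and hence on this localization as well. The specialized parameters are obtained by evaluating the coordinate functions of $\cC$ at $\Yq$.

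Finally, the point $\Yq P_J$ of $G/P_J$ is fixed by $H$, so it is $K$-rational. It lies in the open $U^-$-orbit $U^-/U'$, where
\[
U'=U^-\cap n(\overline w)P_Jn(\overline w)^{-1}.
\]
The group $U'$ is generated by the root groups $U_{-\alpha_i}$ with $-\overline w(\alpha_i)\in\{\alpha_j\mid j\in J\}$. For any other index $i$, the homomorphism $v_i\colon U^-\to\mathbb G_a$ is trivial on $U'$. It thus defines a regular function on the orbit, and its value $\overline v_i$ at a $K$-rational point lies in $K$.
\end{proof}

The hypothesis $\kappa(K)=1$ was used only to run Algorithm~\ref{alg:main}. The conclusions of Theorem~\ref{thm:normal} therefore also hold in the situation of Theorem~\ref{thm:main}~\ref{main:c}, and whenever a solution of the direct problem for $A^\sharp$ is available.

\section*{Notation}
\begin{center}
\begin{tabular}{lll}
$K_0$, $D_i$, $w_i$ & a presentation of $K$ & Section~\ref{sec:pres}\\
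$\Rel_K(Y)$ & the ideal of relations of $Y$ over $K$ & Section~\ref{sec:pres}\\
$\fD$, $\rho$, $m$ & the bracket span, its dimension, and $\trdeg_CK_0$ & Section~\ref{sec:kappa}\\
$\kappa(K)$ & the number $m-\rho+1$ & Section~\ref{sec:kappa}\\
$\tD$, $\fn$ & the lifted bracket span and the curvature algebra & Section~\ref{sec:curv}\\
$\hK$, $M$ & a copy of $K_0$, and the fraction field of $\hK\otimes_CK_0$ & Section~\ref{sec:aux}\\
$K^\sharp$, $A^\sharp$, $\Phi$ & the auxiliary field, matrix and solution & Section~\ref{sec:aux}\\
$A_G(\bs)$, $\cE$ & the normal form and the general extension & Section~\ref{sec:normalform}\\
$\cC$, $v_i$ & the big cell and its simple root parameters & Section~\ref{sec:bruhat}
\end{tabular}
\end{center}

\end{document}
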